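\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\eps{{\epsilon}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\CP{{\mathbb C\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjugacy}[lemma]{Conjugacy Condition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Realization of unfolded Stokes matrices]{Realization of unfolded Stokes matrices from a condition at one point of the discriminant}
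\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stokes phenomenon, irregular singularity, unfolding, confluence, monodromy, moduli space, Hartogs phenomenon}

\begin{abstract}
The analytic invariant of a generic unfolding of a nonresonant irregular singularity of Poincar\'e rank $k$ consists of Stokes matrices, given on domains which cover the complement of the discriminant in parameter space. Hurtubise and Rousseau realized such matrices under three hypotheses: they define conjugate monodromy representations on the overlaps, the conjugating matrices form a trivial cocycle, and everything has limits at the origin and along the discriminant. We remove the cocycle condition, and show that a boundary condition is needed at only one generic point of the discriminant, chosen at will. For $k\geq2$, nothing is assumed at the origin. Irreducible data are realizable exactly when the monodromies are holomorphically conjugate and finitely many monomials in the Stokes multipliers are bounded near one such point. We deduce descriptions of the moduli space with no cocycle condition, and show by examples that conjugacy alone does not suffice in general.
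\end{abstract}

\maketitle

\section{Introduction}

A germ of linear differential system
$$x^{k+1}y'=A(x)\,y,\qquad y\in\C^n,\quad k\geq1,$$
has a nonresonant irregular singularity at the origin when $A(0)$ has distinct eigenvalues. Its analytic class is described by a diagonal formal normal form and by $2k$ unipotent triangular Stokes matrices. These invariants are free: every choice of them comes from a system.

This freedom is lost when the singularity is unfolded. A generic unfolding has the form
\begin{equation}\label{unf}
p_\eps(x)\,y'=A(x,\eps)\,y,\qquad p_\eps(x)=x^{k+1}+\eps_{k-1}x^{k-1}+\dots+\eps_0 .
\end{equation}
Such families were classified by Lambert and Rousseau \cite{LR1} for $k=1$, and by Hurtubise, Lambert and Rousseau \cite{HLR} for all $k$. The complement of the discriminant of $p_\eps$ is covered by finitely many \emph{Douady--Sentenac (DS) domains} $S_s$. On each of them the unfolding has $2k$ Stokes matrices, holomorphic in the parameter and defined up to conjugation by a diagonal matrix. The matrices on different domains are related, since they describe the same monodromy. The \emph{realization problem} asks which families of matrices occur.

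For $k=1$ an answer was given in \cite{LR1}, and examined further in \cite{LR2}. For general $k$, Hurtubise and Rousseau \cite[Theorem 5.1]{HR} realized the families with the following properties.
\begin{itemize}
\item The monodromy representations are conjugate on the overlaps of the DS domains, by holomorphic matrices $G$.
\item The matrices $G$ form a cocycle, and this cocycle has a trivialization.
\item The Stokes matrices, the matrices $G$ and the trivialization have limits at the origin, independent of the domain, and at all generic points of the discriminant.
\end{itemize}
Since then, Klime\v s has found the moduli space for a resonant singularity of rank one in dimension two \cite{Kl1}, and has classified the unfoldings of $\mathfrak{sl}_2$-connections \cite{Kl2}. Hiroe and Yamakawa \cite{HY} have constructed birational unfolding maps between character varieties. To our knowledge the three hypotheses above have not been weakened.

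In this paper we keep the first hypothesis, drop the second, and reduce the third to a condition at one point. Let $\eps^*$ be any parameter for which $p_{\eps^*}$ has one double root and no other multiple root. A punctured neighbourhood of $\eps^*$ is covered by a self-overlapping sector in a single DS domain. Our main result, Theorem~\ref{main}, says that a family with conjugate monodromies is realizable as soon as its matrices are bounded on this sector and $G$ has an invertible limit at $\eps^*$. For an irreducible family no limit is needed: it is enough that the products of Stokes multipliers along cycles be bounded on the sector. Up to diagonal conjugation these conditions are also necessary. When $k\geq2$, the point $\eps^*$ is away from the origin, so the existence of the irregular singularity of rank $k$ is part of the conclusion.

One might hope that conjugacy and boundedness always suffice. Example~\ref{theta} shows that they do not. However, if the matrices have a common indecomposable limit at the origin, then even pointwise conjugacy is enough (Theorem~\ref{origin}).

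The proof has three steps. In Section~\ref{sec:off} we realize the data locally off the discriminant; this step is essentially known. In Section~\ref{sec:point} we cross the discriminant at one point, by comparing the data with a model family which is equivariant under the diagonal matrices. This makes the gluing problem abelian. In Section~\ref{sec:prop} we prove a Hartogs phenomenon: a family of systems which extends to one generic point of the discriminant extends to the origin. Working with endomorphism algebras is what avoids the cocycle condition there. Section~\ref{sec:moduli} contains the realization theorem and the moduli space, and Section~\ref{sec:ram} the examples.

\section{Preliminaries}

\subsection{Systems}
Let $B\subset\C^k$ be a polydisk centred at $0$, and let $Z=\{p_\eps(x)=0\}\subset\C\times B$, a connected manifold. We fix formal invariants
$$\Lambda(x,\eps)=\Lambda_0(\eps)+\dots+\Lambda_k(\eps)x^k=\diag(\lambda_1,\dots,\lambda_n),$$
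holomorphic on $B$. As usual, the entries of $\Lambda_0(0)$ have strictly decreasing real parts. We take $B$ and $\delta\in(0,\pi/2)$ so small that
\begin{equation}\label{order}
\Re\big(e^{i\theta}(\lambda_i-\lambda_j)\big)>0\quad\text{on $Z$, for $i<j$ and $|\theta|\leq\delta$.}
\end{equation}
No other smallness is required of $B$.

A \emph{system} over an open set $V\subset B$ is a holomorphic vector bundle $E$ of rank $n$ on $\C\times V$ with an operator $\partial$, locally of the form $p_\eps\frac d{dx}-A$, where $A$ is holomorphic and has eigenvalues $\lambda_1,\dots,\lambda_n$ on $Z$. Morphisms commute with $\partial$. A system given on a disk containing the roots extends uniquely to $\C$ by continuation of its solutions. Thus an \emph{unfolding} \eqref{unf} with formal invariants $\Lambda$ is a germ of system at $\eps=0$, and analytic equivalence is isomorphism.

A point of $Z$ is \emph{resonant} if $\lambda_i-\lambda_j\in\Z\,p_\eps'(x)$ for some $i\neq j$, and $\eps$ is resonant if one of its roots is. Multiple roots are not resonant. Among the simple roots, the resonant ones form a hypersurface.

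Let $\Delta$ be the discriminant of $p_\eps$ and $\cD=\{\Delta=0\}\subset B$. The \emph{generic points} of $\cD$ are those with one double root and no other multiple root; they form a manifold $\cD^\circ$. We write $(r\cdot\eps)_j=r^{k+1-j}\eps_j$ for the effect of the scaling $x\mapsto rx$. This scaling contracts the manifold $W=\{p_\eps=p_\eps'=0\}\subset Z$ to the origin. Hence its image $\cD$ is irreducible, and $\cD^\circ$ is connected.

\subsection{The DS domains}
We recall the results of \cite{DS}; see also \cite{BD} and \cite[Section 2]{HR}. The vector field $e^{i\theta}p_\eps\frac{\partial}{\partial x}$ has $2k$ separatrices $\sigma_1,\dots,\sigma_{2k}$ at infinity. We number them counterclockwise, the odd ones flowing towards infinity. In the time $t=\int dx/p_\eps$ they are straight. Each one either is homoclinic or lands at a root. The duration of a homoclinic orbit, multiplied by $e^{i\theta}$, is a sum of periods of $dt$ around roots. So for each $\eps$ there are finitely many homoclinic angles $\theta$.

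If the roots are simple and all separatrices land, these cut the plane into $k$ strips. The strips are the edges of a tree whose vertices are the roots. For $\theta=0$, such parameters form finitely many connected components, indexed by $s$. The complex widths $\tau=(\tau_1,\dots,\tau_k)$ of the strips map each component biholomorphically onto $\H^k$, where $\H$ is the upper half-plane.

The inverse map satisfies $\eps(r\tau)=r^{-1/k}\cdot\eps(\tau)$ for $r>0$. The same formula extends it to a local biholomorphism on $\bigcup_{|\theta|<\delta}(e^{i\theta}\H)^k$. For $\tau\in(e^{i\theta}\H)^k$, the separatrices of angle $\theta$ land. The \emph{DS domain} $S_s$ is the part of this union lying over $B$. It is connected and simply connected, by scaling and by convexity in the coordinates $\log\tau_j$. The $S_s$ cover $B\setminus\cD$.

Rotating the foliation, as in \cite{Kl2}, is the simplest case of the slanting of strips used in \cite{HLR,HR}. As $\delta$ may be arbitrarily small, our hypotheses concern arbitrarily thin overlaps.

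\subsection{Sectors at a generic point of the discriminant}
Near $\eps^*\in\cD^\circ$, write $p_\eps=((x-m)^2-\eta_1)q(x)$, where $m$ and $\eta_1$ depend on $\eps$, and put $z=q(m)(x-m)$, $\eta=q(m)^2\eta_1$. Then $\dot x=p_\eps(x)$ becomes
$$\dot z=(z^2-\eta)\,u(z,\eps),\qquad u(0,\eps)=1.$$
There are local coordinates $(\eta,w)$ at $\eps^*$, in which $\cD=\{\eta=0\}$.

Choose $\theta^*$ and $\kappa>0$ so that $[\theta^*-3\kappa,\theta^*+3\kappa]\subset(-\delta,\delta)$ contains no homoclinic angle of $\eps^*$. With $a=\sqrt\eta$, a \emph{sector at $\eps^*$} is a set
$$\Sigma=\{(a,w):\ a\neq0,\ |\arg a+\theta^*|<\tfrac\pi2+2\kappa,\ (a^2,w)\in U\},$$
where $U$ is a small polydisk around $\eps^*$. Its opening in $\eta$ exceeds $2\pi$, so it covers $U\setminus\cD$ and overlaps itself. To a point of $\Sigma$ we attach the nonempty interval of angles with $|\theta-\theta^*|\leq3\kappa$ and $|\arg a+\theta|\leq\frac\pi2-\kappa$.

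\begin{lemma}\label{sector}
If $U$ is small, all separatrices land for these angles, and this lifts $\Sigma$ into one DS domain. Given a neighbourhood of the roots of $p_{\eps^*}$, if $U$ is small enough the separatrices stay in it after a fixed time.
\end{lemma}

\begin{proof}
For separatrices which land at a simple root of $p_{\eps^*}$, this follows from hyperbolicity. Near the double root, put $z=-a\coth(av)$, or $z=-1/v$ if $a=0$. The rotated equation is $\dot v=e^{i\theta}u$. On the cone $|\arg v-\theta|\leq\kappa/2$, $|v|\geq N$, we have
$$|z+a|=\frac{2|a|}{|e^{2av}-1|}\leq\frac{|a|}{\Re(av)}\leq\frac1{|v|\sin(\kappa/2)}.$$
For $N$ large and $U$ small, it follows that $|\arg u|<\kappa/2$ there. So the cone is forward invariant, and its orbits tend to $z=-a$.

A separatrix of $\eps^*$ which tends to the double root enters the interior of the cone in finite time. So do the nearby separatrices, uniformly in $\theta$ by compactness. Negative time is symmetric. Finally, the pairs $(\eps,\theta)$ considered form a connected set, so they all have the same index $s$.
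\end{proof}

We use the letter $\tau$ also for points of $\Sigma$. From now on $b$ denotes either the origin or a point of $\cD^\circ$ with a sector $\Sigma$. The notation $\tau\to b$ means that $\eps(\tau)\to b$, with $\tau$ in any DS domain in the first case, and with $\tau\in\Sigma$ in the second.

\subsection{Flags of solutions}
We use Perron's theorem on exponential dichotomies \cite{Co}. Let $L$ be a constant matrix with no eigenvalue of real part $\beta$. If $\sup|R|$ is small, the solutions of $\dot y=(L+R(r))y$ which are $O(e^{\beta r})$ as $r\to+\infty$ form a space of the same dimension as for $R=0$. This space is given by the Neumann series of an integral equation. It therefore depends holomorphically on parameters and, by dominated convergence, continuously on $R$ for pointwise convergence.

By \eqref{order}, the growth rates of solutions along a landing separatrix define a complete flag. The flag is locally constant in $\theta$, since the rates along two nearby rays in $t$-space differ by $O(|\theta-\theta'|)$. So it depends only on $\tau\in S_s$, and holomorphically.

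Fix a large base point $x_0$ lying between $\sigma_{2k}$ and $\sigma_1$ for all $\eps$ and $\theta$. Read the indices of the separatrices modulo $2k$, and transport the flags to $x_0$ along the universal covering of the circle $|x|=|x_0|$. We obtain flags $\cF_0,\dots,\cF_{2k+1}$ in the fibre at $x_0$. The next lemma goes back to \cite{HLR}; we prove it for our domains.

\begin{lemma}\label{flags}
For a system defined near $b$, the flags $\cF_j(\tau)$ tend to the flags at $b$ as $\tau\to b$. The convergence is locally uniform in any additional parameters.
\end{lemma}

\begin{proof}
We argue on sequences, and may assume that $\theta$ converges. If $b\in\cD^\circ$, Lemma~\ref{sector} allows us to apply Perron's theorem after a fixed time, and the result follows.

If $b=0$, a separatrix may come back near infinity, and we must modify it. Fix $N$ large and $\gamma>0$ small. For small $\eps$, the function $\int_\infty^xdx/p_\eps$ makes a neighbourhood of infinity a $k$-sheeted branched covering of the disk $|t|\leq N$. After leaving this neighbourhood, the separatrix crosses it along finitely many chords, which miss the centre. If a chord passes within $\gamma N/4$ of the centre, replace it by two segments of slopes $\pm\gamma$ relative to it, with the same ends, bent away from the centre.

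The new path is homotopic to the separatrix and eventually equal to it. After time $N$ it stays in a disk of radius $O((\gamma N)^{-1/k})$, and its direction in $t$-space is within $\gamma$ of the original one. On any bounded time interval it is unmodified for small $\eps$. Perron's theorem applies once $\gamma$ is small and $\gamma N$ is large.
\end{proof}

\subsection{Stokes collections and the diagonal action}
A \emph{collection} is a tuple $C=(C_1,\dots,C_{2k})$ of unipotent matrices, upper triangular for odd indices and lower triangular for even ones. (In \cite{HR} the formal monodromy is absorbed into $C_1$; we keep it apart.) The off-diagonal entries identify the set $\cS$ of collections with a vector space. Polydisks in $\cS$ are centred at $0$. The group $T$ of invertible diagonal matrices acts linearly, by $K\cdot C=(KC_jK^{-1})_j$.

The \emph{graph} of $C$ has vertices $1,\dots,n$, and an arrow $i\to j$ for each nonzero off-diagonal entry $(C_l)_{ij}$. We call $C$ \emph{indecomposable} if the graph is connected. We call it \emph{irreducible} if the graph is strongly connected, that is, if the $C_l$ preserve no common proper nonzero coordinate subspace. A \emph{cycle product} is a monomial
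$$(C_{l_1})_{i_1i_2}(C_{l_2})_{i_2i_3}\cdots(C_{l_r})_{i_ri_1},\qquad i_1,\dots,i_r\text{ distinct},\quad r\geq2.$$
These finitely many monomials are $T$-invariant.

\begin{lemma}\label{graph}
\begin{enumerate}
\item A set of collections with bounded cycle products lies in $T\cdot P$ for some polydisk $P$.
\item Let $c$ be a germ of meromorphic map from a manifold to $\cS$, with holomorphic cycle products. Then $Q\cdot c$ is holomorphic for some meromorphic diagonal $Q$ whose zeros and poles lie among the poles of $c$.
\item If $c$ is irreducible and its entries along a spanning tree equal $1$, then each nonzero entry is a Laurent monomial in the nonzero cycle products. Any collection with the same cycle products as $c$ lies in $T\cdot c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the arrows weights $w_e$ with nonnegative sum along each oriented cycle. Let $m_j$ be the least weight of an oriented path, possibly empty, ending at $j$. Then $w_e+m_i-m_j\geq0$ for each arrow $e:i\to j$. For (1), apply this to $w_e=\log R-\log|c_e|$ with $R$ large, and act by $\diag(e^{-m_i})$. For (2), apply it to the orders of the entries along each polar component $\{f=0\}$, and act by $\diag(f^{m_i})$.

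For (3), an arrow and the tree path joining its ends form an integer circulation. Each arrow lies on an oriented cycle, so adding oriented cycles makes this circulation nonnegative, hence a sum of oriented cycles. This gives the monomial. Strong connectedness also shows that a collection with the same cycle products has the same graph, and the last claim follows.
\end{proof}

\section{The realization off the discriminant}\label{sec:off}

\subsection{The system attached to a collection}
Suppose that all separatrices of $(\eps,\theta)$ land, and let $C\in\cS$. Let $F$ be the diagonal solution of $p_\eps F'=\Lambda F$ with $F(x_0)=I$. Continue it counterclockwise on $|x|=|x_0|$ up to $\sigma_j$, and then along $\sigma_j$. Consider the vector functions $y$ which are holomorphic off the separatrices, are bounded near the roots, and have analytic continuations from both sides of $\sigma_j$ related by
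\begin{equation}\label{jump}
y_-=FC_jF^{-1}y_+ .
\end{equation}
Here $-$ is the side met first. These functions form a sheaf, on which $\partial=p_\eps\frac d{dx}-\Lambda$ acts. This is ``picture B'' of \cite{HR}. Let $X_j$ be the basis of solutions equal to $F$ just after $\sigma_j$, and $X_0$ the one equal to $F$ at $x_0$. Then $X_j=X_{j-1}C_j$.

\begin{proposition}\label{cut}
This sheaf is a vector bundle, holomorphic in $C$. Near each root it has a frame which is bounded with bounded inverse, and in which the eigenvalues of $A$ are congruent to the $\lambda_i$ modulo $p_\eps$. For $\eps\notin\cD$ it defines a system $E(\tau,C)$, holomorphic in $(\tau,C)\in S_s\times\cS$.
\end{proposition}

\begin{proof}
Off the roots the sheaf is given by its monodromy, which is holomorphic in $(\tau,C)$.

At a simple root $x_*$ we use Levelt's construction \cite{IY}. Say that $x_*$ is repelling; otherwise reverse the order of the indices. Put $z=x-x_*$ and $\mu_i=\lambda_i(x_*)/p_\eps'(x_*)$. In an adjacent basis $X_j$, the local monodromy $M$ is upper triangular with diagonal entries $e^{2\pi i\mu_l}$.

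Work near a given parameter value, and group the indices into classes according to the values of $\mu_l$ modulo $\Z$ there. Choose an integer diagonal matrix $J$ such that $\mu_l-J_l$ is constant on each class at this value. By \eqref{order}, $J_l$ decreases with $l$ in each class. The spectral projectors of $M$ give a holomorphic unipotent upper triangular $Q$ such that $QMQ^{-1}$ is block diagonal for the classes. Write $QMQ^{-1}=e^{2\pi iN}$, with $N$ holomorphic, of the same shape, and with diagonal $\mu-J$.

The matrix $Y=z^Jz^NQ$ has monodromy $M$. Moreover $zY'Y^{-1}=J+z^JNz^{-J}$ is holomorphic, with eigenvalues $\mu_l$ at $z=0$. The matrix $YF^{-1}$ is upper triangular with units on the diagonal. Its entry $(i,l)$, $i<l$, is a combination of terms $z^{J_i-J_r}z^{\mu_r-\mu_l}(\log z)^m$ with $i\leq r\leq l$ and $r$ in the class of $i$. These tend to $0$ along the strips, by \eqref{order}. Hence $X_jY^{-1}$ is the required frame.

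At a multiple root we use the argument of Malgrange and Sibuya. Each separatrix is tangent to a ray, and $FC_jF^{-1}-I$ is exponentially small on a sector around that ray. So we may move the cuts onto the rays. A partition of unity in $\arg z$ gives a matrix $h$ with the jumps \eqref{jump}, smooth elsewhere, and with $h-I$ flat at $0$. Then $\alpha=h^{-1}\bar\partial h$ is smooth and flat at $0$. On a small disk, the Neumann series for the Cauchy transform solves $\bar\partial Q=-\alpha Q$, with $Q$ smooth, close to $I$, and holomorphic in $C$. The frame is $hQ$. Its Taylor series is a formal gauge transformation to $\Lambda$, which gives the congruence.
\end{proof}

As the frames are bounded, $\cF_j$ is the standard flag of both $X_{j-1}$ and $X_j$, with the columns in increasing order for $j$ odd and in decreasing order for $j$ even. We say that $X_j$ is \emph{adapted} to the transverse pair $(\cF_j,\cF_{j+1})$.

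A system \emph{has Stokes collection $C$ at $\tau$, in the basis $X$}, if it is isomorphic at $\eps(\tau)$ to $E(\tau,C)$, with $X$ corresponding to $X_0(x_0)$. The next proposition identifies this with the definition by flags in \cite{HLR,HR}.

\begin{proposition}\label{stokes}
Suppose that consecutive flags of a system are transverse at $\tau$. Then it has a Stokes collection in every basis $X$ adapted to $(\cF_0,\cF_1)$, and this collection is a holomorphic function of $X$ and of the flags. The morphisms $E(\tau,C)\to E(\tau,C')$ are the diagonal matrices $K$ with $KC_j=C_j'K$ for all $j$.
\end{proposition}

\begin{proof}
On each strip, take a basis $Y$ of solutions adapted to the flags at its two ends. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, $YF^{-1}$ tends at each end to a basis of eigenvectors of $A$ at the root. Since the strips form a tree, we can rescale the $Y$ by diagonal matrices so that these limits agree at each root. The jump of $YF^{-1}$ across $\sigma_j$ then has the form $FC_jF^{-1}$ and tends to $I$. So $C\in\cS$, and $YF^{-1}$ is the isomorphism. A common diagonal factor adjusts the basis at $x_0$.

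The $C_j$ are found in turn: $C_j$ is the only unipotent triangular matrix for which $X_{j-1}C_j$ is adapted to $(\cF_j,\cF_{j+1})$. A morphism preserves the flags, so it is diagonal in each basis $X_j$. Unipotency makes these diagonal matrices equal.
\end{proof}

\subsection{The conjugacy condition}
A \emph{Stokes family} over $B$ is a holomorphic map $\tau\mapsto C(\tau)\in\cS$ on the disjoint union of the $S_s$. Let $\mathcal M(\tau)$ be the monodromy representation of $E(\tau,C(\tau))$ in the basis $X_0$. Its matrices are products of the $C_j^{\pm1}$ and of diagonal matrices determined by $\Lambda$.

\begin{conjugacy}\label{conj}
Whenever $\tau\in S_s$ and $\tau'\in S_{s'}$ lie over the same parameter, there is a germ $G$ of holomorphic invertible matrix at this parameter with $\mathcal M(\tau')=G\mathcal M(\tau)G^{-1}$ nearby. The case $s=s'$ is included.
\end{conjugacy}

No relation between the different germs $G$ is required.

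Consider an unfolding. At $\eps=0$ its consecutive flags are transverse, by sectorial normalization \cite{IY}. Choose a holomorphic frame at $x_0$ which is adapted to $(\cF_0,\cF_1)$ for $\eps=0$. For $\tau$ near $0$, let $X(\tau)$ be the adapted basis whose matrix in this frame has diagonal entries $1$. We call the resulting Stokes family a \emph{natural family} of the unfolding. Lemma~\ref{flags} and Proposition~\ref{stokes} give the following.

\begin{corollary}\label{natural}
For a natural family, $C(\tau)$ and $X(\tau)^{\pm1}$ have limits as $\tau\to0$, and as $\tau\to\eps^*$ for every small $\eps^*\in\cD^\circ$. Condition~\ref{conj} holds with $G=X(\tau')^{-1}X(\tau)$, which tends to $I$ in both cases.
\end{corollary}

A Stokes family is \emph{realized} by an unfolding if, near $0$, it equals $K(\tau)\cdot C^{\rm nat}(\tau)$ with $C^{\rm nat}$ natural and $K$ holomorphic with values in $T$. Equivalently, it gives the Stokes collections of the unfolding in bases holomorphic on each DS domain.

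\begin{lemma}\label{glue}
A germ $G$ as in Condition~\ref{conj} defines an isomorphism of families $E(\tau,C(\tau))\to E(\tau',C(\tau'))$. At a single nonresonant parameter, any conjugacy defines an isomorphism.
\end{lemma}

\begin{proof}
The conjugacy gives an isomorphism off $Z$. Near a nonresonant root, both systems have a fundamental matrix $H(z)z^{\diag(\mu_l)}$ with $H$ holomorphic and invertible, and the local monodromy has distinct eigenvalues. So the isomorphism and its inverse extend there. The remaining set has codimension two.
\end{proof}

An \emph{atlas} over an open set $\Omega$ is a family of systems, over open sets covering $\Omega$, which are locally isomorphic on the overlaps. Thus Condition~\ref{conj} gives an atlas over $B\setminus\cD$. We say that it \emph{extends to} a point of $\cD$ if a system defined near this point can be added to it.

By Proposition~\ref{stokes}, the connected components of the graph of $C(\tau)$ correspond to the minimal idempotents among the endomorphisms of $E(\tau,C(\tau))$. The indices in a component can be read from the eigenvalues of $A$ at a root. Hence the partition into components at generic $\tau$ is the same on all DS domains, and the $G$ are block diagonal for it. We can treat these \emph{blocks} separately. For one block the atlas is \emph{simple}: for generic $\eps$, all endomorphisms are scalar.

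\section{Crossing the discriminant at one point}\label{sec:point}

\subsection{An equivariant model}
The following family plays the role of Kostov's versal deformation \cite{Ko}. It is parametrized by all of $\cS$, and respects the action of $T$.

\begin{proposition}\label{model}
There is a holomorphic family of systems $p_\eps y'=A(x,\eps,c)y$, for $(\eps,c)$ in a $T$-invariant neighbourhood of $\{b\}\times\cS$, with $A(x,\eps,K\cdot c)=KA(x,\eps,c)K^{-1}$ and with the following property. Let $P$ be a polydisk. For $\tau$ close to $b$ and $c\in T\cdot P$, the system has a Stokes collection $\Phi(\tau,c)$ in a basis $X(\tau,c)$, both holomorphic and $T$-equivariant. As $\tau\to b$,
$$\Phi(\tau,c)\to c,\qquad X(\tau,c)\to I,\qquad\text{uniformly for }c\in P.$$
\end{proposition}

\begin{proof}
Apply Proposition~\ref{cut} at $\eps=b$, with $\theta=0$ or $\theta=\theta^*$. We get a vector bundle on $\C\times\cS$, on which $T$ acts by $y\mapsto Ky$. By a theorem of Heinzner and Kutzschebauch \cite{HK}, an equivariant holomorphic vector bundle over a linear representation of a reductive group is equivariantly trivial. This yields an equivariant matrix $A_b(x,c)$. We can arrange that $X_0(x_0)=I$.

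Near the roots of $p_b$, let $\tilde\lambda_i$ and $\Pi_i$ be the eigenvalues and spectral projectors of $A_b$. Define $A-A_b$ to be the polynomial in $x$ of degree at most $k$ which is congruent modulo $p_\eps$ to
$$\sum_i\big(\lambda_i(x,\eps)-\tilde\lambda_i(x,c)\big)\Pi_i(x,c).$$
It is holomorphic by Hermite's interpolation formula, and it vanishes for $\eps=b$. The matrix $A$ is equivariant and has eigenvalues $\lambda_i$ on $Z$.

Let $X(\tau,c)$ be the adapted basis with diagonal entries $1$. Then $X(\tau,K\cdot c)=KX(\tau,c)K^{-1}$. The rest follows from Lemma~\ref{flags} and Proposition~\ref{stokes}.
\end{proof}

In the coordinate $c$, conjugacy of the monodromy becomes conjugacy by a diagonal matrix.

\begin{lemma}\label{straight}
Let $C$ be a Stokes family whose cycle products are bounded as $\tau\to b$. For $\tau$ near $b$ there is a holomorphic $c(\tau)$, with bounded cycle products, such that $\Phi(\tau,c(\tau))=C(\tau)$. Moreover:
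\begin{enumerate}
\item If $C$ is bounded, then $c(\tau)-C(\tau)\to0$.
\item If $C(\tau)$ is irreducible, then so is $c(\tau)$.
\item Let $\tau,\tau'$ be near $b$ and lie over the same parameter, and let $G$ be the matrix of an isomorphism $E(\tau,C(\tau))\to E(\tau',C(\tau'))$. Then
\begin{equation}\label{g}
c(\tau')=g\cdot c(\tau),\quad\text{where}\quad g=G\,X(\tau,c(\tau))^{-1}X(\tau',c(\tau))\in T .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{graph}, $C$ takes values in $T\cdot P$ for some polydisk $P$. For $\tau$ near $b$, the map $\Phi(\tau,\cdot)$ is close to the identity on $5P$. So it has an inverse $\Psi$ on $3P$, with $\Psi(P)\subset2P$ and $\Phi(\tau,2P)\subset3P$. This inverse commutes with the compact torus in $T$.

For $C\in3P$, the set $\{K\in T:K\cdot C\in3P\}$ is logarithmically convex, hence connected. By the identity theorem, $\Psi(K\cdot C)=K\cdot\Psi(C)$ on this set. Thus $\Psi$ extends equivariantly to $T\cdot3P$, and $\Phi(\tau,\cdot)$ is injective on $T\cdot2P$. Put $c=\Psi(C)$. Then (1) is clear.

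Let $\chi(\zeta)\in T$ have entries $\zeta$ on a set of indices and $1$ elsewhere. A collection $c$ preserves the corresponding coordinate subspace if and only if $\chi(\zeta)\cdot c$ stays bounded as $\zeta\to0$. If $c\in2P$, this orbit then stays in $2P$, so $\Phi(\tau,c)$ has the same property. This proves (2).

For (3), write $c=c(\tau)$ and $c'=c(\tau')$. We have an isomorphism $\phi$ between the model systems at $c$ and $c'$, with $\phi X(\tau,c)=X(\tau',c')G$. Apply Proposition~\ref{stokes} at $\tau'$. It gives $g\in T$ with $\phi X(\tau',c)=X(\tau',c')g$ and $\Phi(\tau',c')=g\cdot\Phi(\tau',c)$. Injectivity gives $c'=g\cdot c$.
\end{proof}

\subsection{The abelian gluing problem}
It remains to make $c(\tau)$ single-valued and holomorphic at $b$ by the action of $T$. We do this in two situations.

\begin{proposition}\label{limit}
Suppose that Condition~\ref{conj} holds and that $C$ is bounded on a sector $\Sigma$ at $\eps^*$. Suppose also that, on the self-overlap of $\Sigma$, there is a holomorphic conjugating matrix $G$ with an invertible limit at $\eps^*$. Then the atlas extends to $\eps^*$.

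If the limit is $I$, the added system has Stokes collections $C(\tau)$ in bases $X(\tau)K(\tau)^{-1}$, where $X\to I$, $K\in T$ and $\log K=o(\log|\eta|)$ as $\tau\to\eps^*$.
\end{proposition}

\begin{proof}
Let $\tau'$ be obtained from $\tau$ by a positive turn of $\eta$. By \eqref{g}, $g$ is holomorphic and has the same limit as $G$. So it has a bounded logarithm near $\eps^*$. Consider the Cauchy--Heine integral
$$\log K(\eta,w)=\frac1{2\pi i}\int_0^{\eta_0}\frac{\log g(\zeta,w)}{\eta-\zeta}\,d\zeta$$
along the bisector of the overlap. By deforming the path, it continues to $\Sigma$ near $\eps^*$, where
$$K(\tau')=gK(\tau),\qquad \log K=O(\log|\eta|).$$
Hence $\hat c=K^{-1}\cdot c$ is single-valued off $\cD$ and has polynomial growth in $1/\eta$. So it is meromorphic, with poles on $\cD$ only. Its cycle products are bounded, hence holomorphic. Take $Q$ from Lemma~\ref{graph}(2). The system $A(x,\eps,Q\cdot\hat c(\eps))$ is holomorphic near $\eps^*$. By equivariance it is isomorphic over $\Sigma$ to $E(\tau,C(\tau))$.

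If $G\to I$, take $\log g\to0$. Then $\log K=o(\log|\eta|)$, so $\hat c$ is already holomorphic. We take $Q=I$ and $X(\tau)=X(\tau,\hat c)$.
\end{proof}

\begin{proposition}\label{irred}
Suppose that the cycle products of $C$ are bounded as $\tau\to b$, and that $C(\tau)$ is irreducible for some $\tau$ (in $\Sigma$, in the case of a sector). Suppose that the monodromies are conjugate at each nonresonant parameter. Then there is a holomorphic germ $\hat c$ at $b$ with $\hat c(\eps(\tau))=K(\tau)\cdot c(\tau)$, where $K$ is diagonal and meromorphic. Outside a hypersurface germ at $b$, the matrix $K$ is holomorphic and invertible.

If Condition~\ref{conj} holds and $b\in\cD^\circ$, the atlas extends to some point of $\cD^\circ$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{glue} and~\ref{straight}, $c(\tau')\in T\cdot c(\tau)$ on a dense subset of each overlap. So the generic graph of $c$ is the same everywhere, and it is strongly connected. The cycle products of $c$ are single-valued and bounded, hence holomorphic at $b$.

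Act by a meromorphic diagonal matrix to make the entries along a spanning tree equal to $1$. By Lemma~\ref{graph}(3), the result is a meromorphic germ at $b$. Lemma~\ref{graph}(2) makes it holomorphic. Both operations are holomorphic and invertible off the zero set $Y$ of the product of the nonzero cycle products.

For the last claim, add the system $A(x,\eps,\hat c(\eps))$ near a point of $\cD^\circ$ lying on no component of $Y$ other than $\cD$.
\end{proof}

\section{From one point of the discriminant to the origin}\label{sec:prop}

This section proves the following theorem. For $k=1$ there is nothing to prove, so we assume $k\geq2$.

\begin{theorem}\label{hartogs}
A simple atlas over $B\setminus\cD$ which extends to one point of $\cD^\circ$ extends to the origin.
\end{theorem}

\subsection{Endomorphism algebras}
Let $V$ be a polydisk in which $\cD$ is irreducible. Let $\Omega$ be an open set with $V\setminus\cD\subset\Omega\subset V$, such that $\Omega\cap\cD$ is a nonempty connected subset of $\cD^\circ$. We use two classical theorems; see \cite{Siu}.
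\begin{itemize}
\item (Hartogs, Levi.) Holomorphic and meromorphic functions on $\Omega$, or on $\C\times\Omega$, extend to $V$, or to $\C\times V$.
\item (Thullen.) Every divisor on $\Omega$ is the restriction of a divisor on $V$. In particular it is principal.
\end{itemize}
For coherent and reflexive sheaves we refer to \cite{GR}.

The local isomorphisms in a simple atlas over $\Omega$ are unique up to scalars. So the bundles $\End E$ glue to a bundle $\cA$ of matrix algebras on $\C\times\Omega$, with a derivation $\partial$ extending $p_\eps\frac d{dx}$. The next lemma recovers systems from such algebras.

\begin{lemma}\label{lift}
Let $V$ be a polydisk and $D\subset\C$ a disk containing the roots.
\begin{enumerate}
\item Let a bundle of matrix algebras with derivation be given on $D\times V$. If it comes from an atlas over $V\setminus\cD$, then it is $\End E$ for a system $E$ over $V$.
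\item An isomorphism $\End E\to\End E'$ of algebras with derivation comes from an isomorphism of systems.
\item Suppose that $\cD\cap V$ is irreducible. Consider a horizontal section, over $V\setminus\cD$, of a tensor product of systems over $V$ and their duals. If its value at $x_0$ is $O(|\eta|^{-\gamma})$, $\gamma<1$, near one point of $\cD^\circ$, then it extends over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle is trivial by Grauert's Oka principle, and $\partial=p_\eps\frac d{dx}-\operatorname{ad}A$. Normalize $A$ by $\tr A=\tr\Lambda$. Its eigenvalues on $Z$ are then the $\lambda_i$, by density.

(2) The isomorphism is conjugation by a gauge transformation, which takes $A$ to $A'+\phi I$ for a function $\phi$. Taking traces on $Z$ shows that $p_\eps$ divides $\phi$. The scalar $\exp\int\phi\,dx/p_\eps$ corrects it.

(3) The value at $x_0$ extends near the point by Riemann's theorem, and then to $V$. The differential equation extends the section off $Z$. The remaining set has codimension two.
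\end{proof}

\subsection{Global sections}
Following Serre \cite{Se}, we extend $\cA$ by producing enough global sections. Assume the hypothesis of Theorem~\ref{hartogs}, and let $M$ be the monodromy along the circle $|x|=|x_0|$. Its characteristic polynomial is well defined by the atlas, so it extends to $B$. Its roots are nonzero, since $\det M=\exp(2\pi i\tr\Lambda_k)$.

Let $b=0$ or $b\in\cD^\circ$. Take a polydisk $V$ centred at $b$, in the coordinates $(\eta,w)$ if $b\neq0$. Choose it so small that the eigenvalues of $M$ stay in fixed disjoint disks of $\C^*$, on which we choose logarithms. Suppose that the atlas has been extended over a set $\Omega\subset V$ as above.

Put $N=\frac1{2\pi i}\log M$. If $X$ is a basis of solutions, the frame $Xx^{-N}$ extends each system of the atlas to a bundle on $\CP^1$. The local isomorphisms extend as well.

\begin{lemma}\label{sections}
Let $H$ be $V$, or an irreducible hypersurface of $V$ through $b$. For a dense set of $\eps^0\in H\cap\Omega$, there are global holomorphic sections of $\cA$ forming a frame along $\C\times\{\eps^0\}$.
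\end{lemma}

\begin{proof}
Let $\tilde b\in Z$ be the multiple root over $b$, and let $\tilde V$ be the component of $Z\cap(\C\times V)$ containing it. This is a Stein manifold, and $f:\tilde V\to V$ is a finite branched covering. We pull everything back to $\tilde\Omega=f^{-1}(\Omega)$, where $p_\eps$ has a holomorphic root $\xi$. Write $\pi$ for the projection to the parameter. The operator $-\partial$ acts linearly on the fibre $E_\xi$, and splits it into eigenlines $L_1,\dots,L_n$.

Let $\tilde H$ be a component of $f^{-1}(H)$ through $\tilde b$; if $H=\cD\cap V$, take $\tilde H=W\cap\tilde V$. As $\tilde b$ is not resonant, Baire's theorem shows that nonresonant points are dense in $\tilde H$. Fix such a point $\tilde\eps\in\tilde H\cap\tilde\Omega$.

\smallskip
\emph{Step 1: elementary transformations.} This is the device of Birkhoff and Turrittin \cite{Tu}. The sections of $E$ whose $L_i$-component vanishes at $\xi$ form a $\partial$-stable bundle $E'$. On $E'_\xi$ the eigenvalue $\lambda_i$ is replaced by $\lambda_i-p_\eps'(\xi)$, and its eigenline is the kernel of $E'_\xi\to E_\xi$. The other eigenvalues are unchanged. By nonresonance, the operation can be repeated any finite number of times near $\tilde\eps$.

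Start with $E^0=E(m\infty)$, where $m$ is so large that $H^1(E^0(-\infty))=0$ on the fibre over $\tilde\eps$. Suppose that $E^r(-\infty)$ has a nonzero section on this fibre. Dividing by a power of $x-\xi$, we may assume that some component of it at $\xi$ is nonzero. Let $E^{r+1}$ be the transform for this component. Then $h^0$ drops by one, and $h^1$ stays zero. We end with a bundle $E^\nu$ such that $E^\nu(-\infty)$ has no cohomology on the fibre. So $E^\nu$ is trivial on this fibre.

\smallskip
\emph{Step 2: a canonical meromorphic trivialization.} Perform the same sequence of transformations on every system of the atlas. To define them at resonant points, replace each spectral projector by its numerator in Lagrange's formula, and take the kernel. The $E^r$ are then coherent, and are bundles off finitely many resonance hypersurfaces.

Since $\tilde\Omega$ is connected, semicontinuity shows that $E^\nu$ is trivial on the fibres outside a proper analytic set. By Grauert's direct image theorem, $\pi^*\pi_*E^\nu\to E^\nu$ and $\pi_*E^\nu\to E^\nu_\xi$ are morphisms of coherent sheaves, and they are invertible outside this set. They give a meromorphic isomorphism $\pi^*E^\nu_\xi\to E^\nu$.

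Now restrict to $x\in\C$. A trivialization $\pi^*E^{r+1}_\xi\cong E^{r+1}$ splits $E^{r+1}$ according to the eigenlines. Multiplying the appropriate summand by $(x-\xi)^{-1}$ gives $E^r$, and hence a trivialization $\pi^*E^r_\xi\cong E^r$. By descending induction we obtain
$$\varphi:\pi^*(L_1\oplus\dots\oplus L_n)\longrightarrow E .$$
The maps $\varphi^{\pm1}$ are meromorphic, with local denominators independent of $x$. They are holomorphic near $\tilde\eps$, and they commute with the local isomorphisms of the atlas.

\smallskip
\emph{Step 3: matrix units.} Write $\varphi^{-1}\partial\varphi=p_\eps\frac d{dx}-(a_{ij}(x))$, with $a_{ij}(x)\in\operatorname{Hom}(L_j,L_i)$. Since the atlas is simple, the pairs $i\neq j$ with $a_{ij}\not\equiv0$ form a connected graph. Evaluate the $a_{ij}$ along a spanning tree at a fixed generic $x$. Composing these maps and their inverses, we get nonzero meromorphic sections of all the $\operatorname{Hom}(L_j,L_i)$. Through $\varphi$ they give global meromorphic sections $e_{ij}$ of $f^*\cA$.

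Near $\C\times\{\tilde\eps\}$, the $e_{ij}$ are a holomorphic frame multiplied by meromorphic functions of the parameter. If $H\neq V$, multiply them by suitable powers of a function on $\tilde V$ vanishing simply on $\tilde H$. After moving $\tilde\eps$ slightly in $\tilde H$, they form a frame along $\C\times\{\tilde\eps\}$. We may also assume that $\eps^0=f(\tilde\eps)$ is generic in $H$.

\smallskip
\emph{Step 4: descent.} Consider the other preimages of $\eps^0$. If $H=\cD\cap V$, none lies on $\tilde H$. Otherwise $\tilde H\setminus f^{-1}(\cD)$ is irreducible, so the $e_{ij}$ have no pole along it. In both cases, the poles of the $e_{ij}$ near these preimages lie on components of $f^{-1}(H)$ other than $\tilde H$. Hence there is $\psi\in\cO(\tilde V)$ with $\psi(\tilde\eps)=1$, such that the $\psi e_{ij}$ are holomorphic and vanish at the other preimages.

The traces of the $\psi e_{ij}$ under $f$ are meromorphic sections of $\cA$. They are holomorphic near $\C\times\{\eps^0\}$ and form a frame there. Their poles lie over a divisor of $\Omega$ missing $\eps^0$. We multiply by an equation of this divisor, given by Thullen's theorem.
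\end{proof}

\begin{proposition}\label{coherent}
There are a neighbourhood $V'$ of $b$ and a reflexive coherent sheaf of algebras $\bar\cA$ on $\C\times V'$, with trace and derivation, equal to $\cA$ over $\Omega\cap V'$. It is a bundle of matrix algebras outside an analytic set of codimension at least three.
\end{proposition}

\begin{proof}
Let $\mathcal G\subset\cA$ be the coherent subsheaf generated by the global sections. Apply Lemma~\ref{sections} with $H=V$. It shows that the codimension one part of the support of $\cA/\mathcal G$ is of the form $\C\times\Theta$. By Thullen's theorem, $\Theta$ extends to a smallest hypersurface $\bar\Theta$ of $V$. By the lemma again, no component of $\bar\Theta$ contains $b$. Put $V'=V\setminus\bar\Theta$.

Choose global sections $s_1,\dots,s_{n^2}$ forming a frame somewhere, and embed $\cA$ in $\cO^{n^2}$ by $a\mapsto(\tr(as_l))_l$. The images of the global sections extend to $\C\times V$, and generate a coherent subsheaf of $\cO^{n^2}$. Let $\bar\cA$ be its double dual. It equals $\cA$ over $\Omega\cap V'$, since both are reflexive and they agree in codimension one.

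The product, trace and derivation have meromorphic coefficients, which extend by Levi's theorem. They take global sections to global sections or to holomorphic functions. So they are defined on $\bar\cA$.

A reflexive sheaf is locally free outside codimension three. Where $\bar\cA$ is locally free, it fails to be a matrix algebra exactly on the zero divisor of the determinant of $\bar\cA\otimes\bar\cA^{\rm op}\to\End\bar\cA$. Every hypersurface of $\C\times V$ meets $\C\times\Omega$. Hence this divisor lies over $\bar\Theta$.
\end{proof}

\subsection{Freeness at the irregular point}
The irregular singularity now rules out a singularity of $\bar\cA$. A similar mechanism is known for the canonical lattices of integrable connections \cite{Ma}.

\begin{lemma}\label{free}
If $b=0$, then $\bar\cA$ is a bundle of matrix algebras near $(x,\eps)=(0,0)$.
\end{lemma}

\begin{proof}
It suffices to prove that the completion $\hat\cA$ is free over $R=\C[[x,\eps]]$. It is reflexive, and it is an Azumaya algebra at the primes of height at most one. Let $\mathfrak m$ be the maximal ideal, and write $p=p_\eps(x)$.

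The derivation $p\frac d{dx}$ acts on $\mathfrak m/\mathfrak m^2$ by $x\mapsto\eps_0$ and $\eps_j\mapsto0$. So it is nilpotent on each $R/\mathfrak m^l$. By the Leibniz rule, the generalized eigenspaces of $\partial$ on $\hat\cA/\mathfrak m^l\hat\cA$ are $R$-submodules, and eigenvalues add under products. In the limit we get $\hat\cA=\cB\oplus\cB'$, where $\cB$ is the subalgebra corresponding to the eigenvalue $0$. As the trace commutes with $\partial$, the two summands are orthogonal for the trace form.

We claim that $\cB$ is commutative of rank $n$. On $\bar\cA/p\bar\cA$, which is torsion-free on $Z$, the operator $\partial$ is linear and generically conjugate to $-\operatorname{ad}\Lambda$. Hence it is annihilated by $\partial\prod_{i\neq j}(\partial+\lambda_i-\lambda_j)$, and its kernel is commutative of rank $n$. The $\lambda_i-\lambda_j$ are units, so $\cB/p\cB$ is the completion of this kernel. Over the residue field of the prime $(p)$, it is a separable commutative algebra, and so has a primitive element. By Nakayama's lemma, a lift of this element generates $\cB_{(p)}$. This proves the claim.

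At each prime of height one, the trace form is nondegenerate on $\cB$. The geometric fibre of $\cB$ is therefore a commutative algebra of matrices with no nonzero nilpotent element. Thus $\cB$ is \'etale in codimension one. Being reflexive, it is normal. By the Zariski--Nagata theorem \cite[X.3.1]{SGA}, a normal finite covering of a regular scheme which is unramified in codimension one is \'etale. So $\cB\cong R^n$.

Let $e_1,\dots,e_n$ be the idempotents of $\cB$. Each $e_i\hat\cA e_j$ is reflexive of rank one, hence free, as $R$ is factorial. Their sum is $\hat\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hartogs}]
Let $\mathcal E\subset\cD^\circ$ be the set of points to which the atlas extends, and let $b\in\cD^\circ$ lie in its closure. Take $V$ as above, and let $\Omega$ be the union of $V\setminus\cD$ and a small polydisk around a point of $\mathcal E\cap V$. Apply Proposition~\ref{coherent}.

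The exceptional set has dimension at most $k-2$. So its part in $\bar D\times V'$, for a disk $D$ containing the roots, projects to a closed set which is nowhere dense in $\cD$. By Lemma~\ref{lift}, $\mathcal E$ is dense near $b$. The closure of $\mathcal E$ is therefore open in the connected manifold $\cD^\circ$. Hence $\mathcal E$ is dense, and accumulates at the origin.

We can now repeat the construction with $b=0$. Lemmas~\ref{free} and~\ref{lift} give the extension.
\end{proof}

\section{The moduli space}\label{sec:moduli}

\subsection{The realization theorem}

\begin{theorem}\label{main}
Let $k\geq1$, and let $\Lambda$ be formal invariants on a polydisk $B$, satisfying \eqref{order}. Let $C$ be a Stokes family over $B$ satisfying the Conjugacy Condition~\ref{conj}. Suppose that, for one generic point $\eps^*\in B$ of the discriminant and one sector $\Sigma$ at $\eps^*$, one of the following holds:
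\begin{itemize}
\item[(a)] $C$ is bounded on $\Sigma$, and on the self-overlap of $\Sigma$ there is a holomorphic conjugating matrix with an invertible limit at $\eps^*$;
\item[(b)] $C$ is irreducible at some point of $\Sigma$, and its cycle products are bounded on $\Sigma$.
\end{itemize}
Then $C$ is realized by an unfolding \eqref{unf} with formal invariants $\Lambda$.

Conversely, let $C$ be realized by an unfolding. Over a small polydisk, it satisfies Condition~\ref{conj} and has bounded cycle products. After a holomorphic diagonal conjugation, it satisfies {\rm(a)} at every generic point of the discriminant.
\end{theorem}

\begin{proof}
Hypothesis (a) passes to the blocks, and under (b) there is only one block. So we may assume that the atlas is simple. It extends to a point of $\cD^\circ$ by Proposition~\ref{limit} or~\ref{irred}, and then to the origin by Theorem~\ref{hartogs}.

Let $C^{\rm nat}$ be a natural family of the resulting unfolding. By Proposition~\ref{stokes}, we have $C=K\cdot C^{\rm nat}$ locally, with $K$ holomorphic and unique up to a scalar. Normalizing its first entry to $1$ makes it global on each DS domain. The converse is Corollary~\ref{natural}.
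\end{proof}

If the bounds are given at the origin, pointwise conjugacy is enough in two cases.

\begin{theorem}\label{origin}
Let $C$ be a Stokes family such that $\mathcal M(\tau)$ and $\mathcal M(\tau')$ are conjugate whenever $\tau,\tau'$ lie over the same nonresonant parameter.
\begin{enumerate}
\item If $C(\tau)$ tends to an indecomposable collection $C^0$ as $\tau\to0$, then $C$ is realized, in bases which have an invertible limit at the origin.
\item Suppose that $C$ is irreducible somewhere, and that its cycle products are bounded near the origin. Then some unfolding has Stokes collection $C(\tau)$ at every $\tau$ near $0$ where $C(\tau)$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{straight}, with $b=0$, gives $c(\tau)\to C^0$. Choose a spanning tree in the graph of $C^0$. There is a holomorphic $K(\tau)\to I$ such that $\hat c=K\cdot c$ has the same entries as $C^0$ along this tree. At nonresonant parameters $\hat c(\tau')\in T\cdot\hat c(\tau)$, and the normalization forces equality. So $\hat c$ is a bounded holomorphic function off $\cD$, and it extends to the origin. The unfolding $A(x,\eps,\hat c(\eps))$ has collections $C(\tau)$ in the bases $X(\tau,\hat c)K(\tau)$, which tend to $I$.

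(2) Take $\hat c$ from Proposition~\ref{irred}. It has the same cycle products as $c$. By Lemma~\ref{graph}(3), $\hat c(\eps(\tau))\in T\cdot c(\tau)$ wherever $C(\tau)$ is irreducible. The same unfolding works.
\end{proof}

\subsection{Description of the moduli space}
To classify unfoldings we must restrict the diagonal conjugations. Indeed, a gauge transformation which is meromorphic along $\cD$ may relate inequivalent unfoldings. Since we deal with germs, we replace the point $\eps^*$ by its ray $\ell=\{r\cdot\eps^*:0<r\leq1\}$, which is the origin if $k=1$. One choice of $\theta^*$ and $\kappa$ defines sectors at all points of $\ell$.

\begin{definition}
A germ of Stokes family is \emph{admissible} if it satisfies Condition~\ref{conj}, and if (a) holds, with limit $I$, at the small points of $\ell$. Two germs are \emph{equivalent} if $C'=K\cdot C$, where $K$ is holomorphic with values in $T$, and its entries satisfy $\log|K_i|=o(\log|\eta|)$ at the small points of $\ell$.
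\end{definition}

\begin{theorem}\label{moduli}
Taking natural families gives a bijection from the analytic classes of unfoldings with formal invariants $\Lambda$ to the equivalence classes of admissible germs.

The classes with indecomposable Stokes collection at $\eps=0$ are also in bijection with the germs satisfying the hypotheses of Theorem~\ref{origin}{\rm(1)}, modulo the diagonal conjugations having an invertible limit as $\tau\to0$.
\end{theorem}

\begin{proof}
Both maps are well defined by Corollary~\ref{natural}.

Suppose that two unfoldings have equivalent natural families, with bases $X$ and $X'$. The projectors on the blocks are horizontal, single-valued and bounded at $x_0$. They extend by Lemma~\ref{lift}(3), so we may assume that there is one block. The matrices $X'KX^{-1}$ define isomorphisms over the DS domains, unique up to scalars. They induce one isomorphism of the endomorphism algebras off $\cD$. It is $O(|\eta|^{-1/2})$ at $x_0$ near a point of $\ell$, and so is its inverse. By Lemma~\ref{lift}, the unfoldings are equivalent. This proves that both maps are injective.

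The second map is onto by Theorem~\ref{origin}(1). For the first, let $C$ be admissible, with one block. At each small $e\in\ell$, Proposition~\ref{limit} gives a system $E_e$ over a polydisk $U_e$, with bases $X_eK_e^{-1}$. If $k=1$ we are done. Otherwise, shrink $U_e$ so that $\|K_e^{\pm1}\|\leq|\eta|^{-1/5}$. On $U_e\cap U_{e'}$, the isomorphism $\End E_e\to\End E_{e'}$ and its inverse are $O(|\eta|^{-4/5})$ at $x_0$. By Lemma~\ref{lift}, all the $E_e$ can be added to the atlas together.

Take $V$ centred at $0$ as in Section~\ref{sec:prop}. Let $\Omega$ be the union of $V\setminus\cD$ and of such polydisks $U_e\subset V$, $e\in\ell\cap V$. Then $\Omega\cap\cD$ is connected. Proposition~\ref{coherent} and Lemmas~\ref{free} and~\ref{lift} give an unfolding which is isomorphic to $E_e$ near each small $e$. As in Theorem~\ref{main}, $C=K\cdot C^{\rm nat}$ with $K_1=1$. Up to a scalar, $K$ differs from $K_e$ near $e$ by a factor which is bounded with bounded inverse. So $C$ is equivalent to $C^{\rm nat}$.
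\end{proof}

\section{Ramifications}\label{sec:ram}

The conditions which we have removed hold after a change of normalization.

\begin{corollary}
Let $C$ be as in Theorem~\ref{main}. After a holomorphic diagonal conjugation, $C$ has a limit at the origin, independent of the DS domain, and a limit in every sector at a small generic point of the discriminant. The conjugating matrices can then be chosen to form a cocycle, trivialized by matrices with invertible limits at these points.
\end{corollary}

\begin{proof}
Replace $C$ by a natural family of its realization, and apply Corollary~\ref{natural}.
\end{proof}

We end with three examples on the remaining hypotheses.

\begin{example}\label{theta}
\emph{For every $k$, the limit in {\rm(a)} cannot be replaced by bounds on $G^{\pm1}$, and irreducibility cannot be dropped from {\rm(b)}.}

Let $n=2$, and let $c^0$ have a single nonzero off-diagonal entry, above the diagonal. Use the model at the origin and put $C(\tau)=\Phi(\tau,c^0)$. By equivariance, the matrices of $C(\tau)$, the bases $X(\tau,c^0)$ and hence the matrices $G$ of Corollary~\ref{natural} are upper triangular. Choose a branch of $\log\Delta$ on each DS domain, and put
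$$h=e^{-(\log\Delta)^2}\prod_{m\geq0}\Big(1-\frac{e^{-m}}{\Delta}\Big).$$
Let $C'$ be obtained by multiplying the off-diagonal entries of $C$ by $h$. On the overlaps, $h(\tau')/h(\tau)$ is holomorphic and nonzero. So
$$G'=\diag(h(\tau'),1)\,G\,\diag(h(\tau),1)^{-1}$$
is holomorphic and invertible, and $C'$ satisfies Condition~\ref{conj}.

The infinite product has modulus at most $\exp(\frac12\log^2|\Delta|+O(|\log|\Delta||))$. On a sector $\arg\Delta$ is bounded, so $h\to0$, and $C'$ has a limit. On the self-overlap, $h(\tau')/h(\tau)=\exp(4\pi^2-4\pi i\log\Delta)$ is bounded above and below in modulus. Hence $G'$ and its inverse are bounded. The cycle products vanish.

Yet no unfolding has the collections $C'(\tau)$. It would have nonscalar endomorphisms on all the hypersurfaces $\Delta=e^{-m}$ with $m$ large, but not generically. Now $\partial$, acting on matrix functions on a closed disk, is a holomorphic family of Fredholm operators. So the parameters where its kernel has dimension at least two form an analytic set. A proper analytic set cannot contain hypersurfaces accumulating at the origin in this way.
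\end{example}

\begin{example}
\emph{The bound in {\rm(b)} cannot be dropped when $k=1$.}

Let $n=2$, and let the two Stokes multipliers be $1$ and $1/\eps$. Write $\diag(h_1,h_2)=e^{2\pi i\Lambda_1}$. The total monodromy has trace $h_1+h_2(1+1/\eps)$. If the representation were reducible, the total monodromy would have an eigenvalue $h_i$ or $\exp(\pm\tau(\lambda_1-\lambda_2)(0,0)+O(1))$. The trace excludes the first. It excludes the second on the overlap for small $\eps$, since by \eqref{order} this number is exponentially large or small there.

The two representations on the overlap are thus irreducible, with equal traces and determinants on the two generators and on their product. So Condition~\ref{conj} holds. But the cycle product $1/\eps$ is unbounded, and the family is not realizable. We do not know whether the bound in (b) is automatic when $k\geq2$.
\end{example}

\begin{example}
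\emph{For every $k$, Theorem~\ref{origin}{\rm(1)} fails for every decomposable $C^0$.}

Let $\chi$ be a nonscalar one-parameter subgroup of $T$ fixing $C^0$, and let $v\in\cS$ have all coordinates $1$. Let $C$ be a natural family of $A(x,\eps,C^0+\eps_0v)$, with bases $X$. It has one block. The function $\tau_1^{\,i}$ is bounded above and below in modulus, so $C'=\chi(\tau_1^{\,i})\cdot C$ tends to $C^0$. It satisfies Condition~\ref{conj}.

Suppose that an unfolding had the collections $C'$ in bases $X'$ with an invertible limit. By Lemma~\ref{lift}(3), conjugation by $X'\chi(\tau_1^{\,i})X^{-1}$ would extend holomorphically to the origin. But $\chi(\tau_1^{\,i})$ has no limit modulo scalars. So $C'$ is realized, but never in bases with a limit.
\end{example}

\end{document}
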